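\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\title{\bf\Large Nearly disjoint cliques from monic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mubayi and Verstraete showed that, for fixed $k$ and a wide range of $e$ and $q$,
the largest chromatic number of a $k$-uniform hypergraph made of $e$ nearly
disjoint cliques of size $q$ has order $e^{1/k}q$. We give a shorter proof, in
which their random construction is replaced by an explicit one that needs only
root counting and interpolation. The proof also removes their assumptions that
$q$ is large and $e<2^q$.
\end{abstract}

\section{Introduction}

For $q\ge k\ge 2$, an $(e,q,k)$-system is a $k$-uniform hypergraph (or $k$-graph)
whose edges are the $k$-subsets of $e$ sets of size $q$, no two of which have $k$
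vertices in common. These sets are its cliques. A vertex coloring of a $k$-graph
$H$ is proper if it leaves no edge monochromatic, and $\chi(H)$ is the least
number of colors in a proper coloring. The study of $\chi(H)$ for hypergraphs
with few edges goes back to Erd\H os and Lov\'asz~\cite{EL}. Mubayi and
Verstraete~\cite{MV} introduced the following version of the question.

\begin{definition}
Let $f(e,q,k)$ denote the largest value of $\chi(H)$ over all $(e,q,k)$-systems $H$.
\end{definition}

For instance, the Erd\H os--Faber--Lov\'asz conjecture, proved for large $q$
in~\cite{KKKMO}, asserts that $f(q,q,2)=q$.

An upper bound comes from a standard argument, recalled in~\cite{MV}. Color the
vertices of an $(e,q,k)$-system uniformly and independently with
$r=\lceil e^{1/k}q\rceil$ colors. On average there are
$e\binom qk r^{1-k}\le e^{1/k}q/2$ monochromatic edges, so some coloring has at
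most this many. Select a vertex from each of these edges and give every selected
vertex a new color of its own. The result is proper, and as $e^{1/k}q\ge 2$,
\begin{equation}\label{upper}
f(e,q,k)\le r+e^{1/k}q/2\le 2e^{1/k}q.
\end{equation}

Steiner systems attain this order of magnitude, but the general existence
theorem~\cite{Ke} needs $e$ to be very large in terms of $q$. The main theorem
of~\cite{MV} shows that polynomially many cliques are enough.

\begin{theorem}[\cite{MV}, Theorem 2]\label{thm:MV}
For fixed $k\ge2$, sufficiently large $q$ and $(50q)^k<e<2^q$, some
$(e,q,k)$-system has chromatic number $\Omega(e^{1/k}q)$, and hence
$f(e,q,k)=\Theta(e^{1/k}q)$.
\end{theorem}

We give a short proof of the following statement, which contains
Theorem~\ref{thm:MV}.

\begin{theorem}\label{thm:main}
Let $q\ge k\ge2$ and $e\ge(2q)^k$. Then
$$\frac{e^{1/k}q}{8k^3}\le f(e,q,k)\le 2e^{1/k}q.$$
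\end{theorem}

The only earlier proof of Theorem~\ref{thm:MV} that we know is the original one.
It starts from the vertical lines of $\mathbb F_Q^2$, with $Q$ of order $e^{1/k}$,
and the graphs of polynomials of degree less than $k$, a classical family with
small intersections (see, for example,~\cite{NW}). These sets are too large, so
they are restricted to a random subset of the plane. Two Chernoff estimates and
a union bound show that all of them become small while many points survive. The
union bound is the source of the condition $e<2^q$.

We restrict instead to a horizontal strip, and we use \emph{monic polynomials of
degree exactly $k$}. These interpolate and intersect just as polynomials of
degree less than $k$ do, but none of them is constant. Each therefore meets a row
in at most $k$ points, and this one observation replaces the whole probabilistic
part of the construction.

The use of polynomials together with vertical lines, the pigeonhole argument and
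the final enlargement of the cliques are all taken from~\cite{MV}. Indeed, the map
$(x,y)\mapsto(x,y-x^k)$ turns our system into theirs, with a union of translates
of the curve $y=-x^k$ in place of the random set. Using a curve of higher degree
to keep intersections small is also an old idea. It underlies Erd\H os's parabola
with no three collinear points (see~\cite{R}) and the subspace evasive sets of
Dvir and Lovett~\cite{DL}, and families of parabolas are used for another
intersection problem in~\cite[Section 5]{NaW}.

\section{Horizontal strips of affine planes}

{\bf Proof of Theorem~\ref{thm:main}.}
By (\ref{upper}), only the lower bound remains. Let $Q$ be the power of $2$ with
$e^{1/k}/4<Q\le e^{1/k}/2$. Since $Q>q/2\ge q/k\ge 1$, we can choose
$T\subset\mathbb F_Q$ with $|T|=\lfloor q/k\rfloor\ge q/(2k)$. Put
$V=\mathbb F_Q\times T$. For each $a\in\mathbb F_Q$ and each monic polynomial $p$
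of degree $k$ over $\mathbb F_Q$, define the \emph{blocks}
$$C_a=\{a\}\times T \qquad\hbox{and}\qquad S_p=\{(x,y)\in V: y=p(x)\}.$$
We call $C_a$ a column, and we treat blocks with different indices as different.
There are $Q+Q^k\le(2Q)^k\le e$ blocks.

\medskip
{\bf Claim.}
\begin{itemize}
\item[(a)] Every block has at most $q$ points.
\item[(b)] Two different blocks share at most $k-1$ points.
\item[(c)] Every $I\subset V$ with $|I|>(k-1)^2$ has $k$ points in one block.
\end{itemize}

{\bf Proof of Claim.}
(a) A column has $|T|\le q$ points. For each $y\in T$ the polynomial $p-y$ has
at most $k$ roots, so $|S_p|\le k|T|\le q$.

(b) A column misses the other columns and meets each $S_p$ at most once. If
$p_1\ne p_2$, then $p_1-p_2$ is nonzero of degree less than $k$, so $p_1$ and
$p_2$ agree at no more than $k-1$ values of $x$.

(c) If no column contains $k$ points of $I$, then $I$ has points
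$(x_1,y_1),\ldots,(x_k,y_k)$ in $k$ different columns. Lagrange interpolation
gives a polynomial $g$ of degree less than $k$ with $g(x_i)=y_i$ for all $i$.
These points then lie in $S_p$ for $p(x)=g(x)+\prod_{i=1}^k(x-x_i)$.
\qed

\medskip
Enlarge each block to size $q$ with new vertices of its own, and add disjoint
$q$-sets of new vertices until there are $e$ sets in all. By (a) and (b), these
are the cliques of an $(e,q,k)$-system $H$. By (c), a proper coloring of $H$ uses
each color at most $(k-1)^2$ times on $V$. Hence
$$\chi(H)\ge\frac{Q\,|T|}{(k-1)^2}
\ge\frac{e^{1/k}}{4}\cdot\frac{q}{2k}\cdot\frac1{k^2}
=\frac{e^{1/k}q}{8k^3},$$
which completes the proof. \qed

\medskip
{\bf Remark.} For $4^k\le e<(2q)^k$, the same proof works with
$|T|=\min\{Q,\lfloor q/k\rfloor\}\ge e^{1/k}/(4k)$ and gives
$f(e,q,k)\ge e^{2/k}/(16k^3)$, a bound that is trivial for $e<4^k$. Thus, for
fixed $k$, we have $f(e,q,k)=\Theta(e^{1/k}q)$ whenever $e\ge q^k$. For $k=2$ and
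$k=3$, this also recovers the orders $e$ and $e^{2/3}$ of the lower bounds
obtained in~\cite{MV} from affine and inversive planes.

\end{document}
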